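\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\piv}{piv}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Hilton--Milner theorem for twisted Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a shifting technique for families of subspaces and use it to prove the Hilton--Milner theorem for $t$-intersecting families in the twisted Grassmann graphs $\tilde J_q(2d+1,d)$, for all $q$, $d$ and $t$, including all cases of equality.
\end{abstract}

\maketitle

\section{Introduction}

In 1967, Hilton and Milner \cite{HM} found the largest intersecting families of $d$-subsets of a $v$-set that lie in none of the optimal families of the Erd\H{o}s--Ko--Rado theorem \cite{EKR}.
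Their question makes sense in any distance-regular graph of diameter $d$: call a vertex subset \emph{$t$-intersecting} if its \emph{width} \cite{BGKM}, i.e., the largest distance between two of its vertices, is at most $d-t$.
For the Grassmann graphs $J_q(v,d)$ $(v\ge 2d+1)$, a long line of work, including \cite{BBC,CLWZ,Dh,IK}, was completed in 2026 by Liu, Lv, Wang and Wen \cite{LLWW}; for the bilinear forms graphs, see \cite{CLW}.
For the twisted Grassmann graphs $\tilde J_q(2d+1,d)$ of van Dam and Koolen \cite{DK}, Tanaka \cite{Ta} showed that a $t$-intersecting family has at most $\gauss{2d+1-t}{d-t}_q$ vertices and identified the optimal families, which we call \emph{stars}.
Apart from the description of the maximal cliques (see \cite[\S 3]{FKT}), we know of no result on the other maximal families in these graphs.

Here we settle the Hilton--Milner problem for $\tilde J_q(2d+1,d)$ with no restriction on the parameters.
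The second largest maximal families turn out to be certain \emph{tops}, of size $q^{d-t}\gauss{2d-t}{d-t}_q$.
Our main result, Theorem \ref{main}, goes one step further: it gives the exact maximum size of a $t$-intersecting family contained in neither a star nor a top, and lists the families attaining it.
In contrast to Tanaka's bound, these numbers are not determined by the intersection array.
Indeed, $J_q(2d+1,d)$ has the same array but no counterpart of the tops, and for $d\ge 2t+1$ even our third largest families exceed its second largest.

The graph has two kinds of vertices, and the families using only one kind are handled by \cite{LLWW}.
For the remaining families we use two tools: (1) a shifting operation for subspaces, which we have not found in the literature; (2) an exchange argument, modelled on the generating set method of Ahlswede and Khachatrian \cite{AK}.

\section{A shifting technique for families of subspaces}\label{sec:shift}

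Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$.
Its subspaces carry the metric
\[
\delta(x,y)=\dim x+\dim y-2\dim x\cap y .
\]
In this section $s$ is a positive integer, and $Y$ is a set of subspaces, with dimensions all of the same parity, such that $\delta(x,y)\le 2s$ for $x,y\in Y$.

For $0\ne p\in V$, let $T_p$ be the group of the maps $v\mapsto v+\varphi(v)p$, where $\varphi$ is a linear form with $\varphi(p)=0$.
It fixes every subspace containing $p$.
If $p\notin x$, then the orbit $O$ of $x$ consists of the hyperplanes of $x+\spn p$ missing $p$.
Fix a hyperplane $L$ of $V$ missing $p$.
Exactly one member $x_O$ of $O$ lies in $L$.
The members of $O$ are the graphs $\{v+f(v)p:v\in x_O\}$ of the linear forms $f$ on $x_O$, and an element of $T_p$ adds the same form to every $f$.
For each such orbit $O$ meeting $Y$, choose $\tau_O\in T_p$ with $x_O\in\tau_O(Y\cap O)$, and replace $Y\cap O$ by $\tau_O(Y\cap O)$; keep the members of $Y$ containing $p$.
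We call the result a \emph{$p$-shift} of $Y$.

Consider the images of $x,x'\in Y$.
If $p$ lies in $x$ or $x'$, then both images are obtained by a single element of $T_p$, so their distance is unchanged.
Otherwise let $x\in O$ and $x'\in O'$ be the graphs of $f$ and $f'$, and put $D=x_O\cap x_{O'}$ and $r=\frac12(\dim x+\dim x')-s$.
The kernel of $(f-f')|_D$ is isomorphic to $x\cap x'$, so $\dim D\ge r$.
If $\dim D>r$, then any member of $O$ meets any member of $O'$ in dimension at least $r$.
If $\dim D=r$, then $f|_D=f'|_D$ for all choices of $x\in Y\cap O$ and $x'\in Y\cap O'$.
Thus all the forms belonging to $Y\cap O$ agree on $D$.
After $\tau_O$ is applied one of them is zero, so all of them vanish on $D$.
The same holds for $O'$, so both images contain $D$.
We have shown:

\begin{lem}\label{shift}
A $p$-shift $Y'$ of $Y$ satisfies $|Y'|=|Y|$ and $\delta(x,y)\le 2s$ for $x,y\in Y'$. \qed
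\end{lem}

Fix a basis $e_1,\dots,e_n$ of $V$ and put $V_i=\spn{e_1,\dots,e_i}$.
The \emph{pivot set} of a subspace $x$ is $\piv x=\{i:x\cap V_i\ne x\cap V_{i-1}\}$.
Writing $S_{\le i}=S\cap\{1,\dots,i\}$, we have
\[
\dim x\cap V_i=|(\piv x)_{\le i}|,\qquad |\piv x\cap\piv y|\ge\dim x\cap y .
\]
Let $\sigma(Y)$ be the sum of all the pivots of all the members of $Y$.

Suppose that $x\in Y$, $j<i$, $i\in\piv x$, $j\notin\piv x$, and that no member of $Y$ has pivot set $(\piv x\setminus\{i\})\cup\{j\}$.
Pick $v\in x\cap V_i$ outside $V_{i-1}$, put $p=v+e_j$, and take $L\supseteq V_{i-1}$ missing $p$.
Let $O$ be an orbit as above meeting $Y$, and let $U=x_O+\spn p$.
Each $y\in O$ has pivot set $\piv U\setminus\{k(y)\}$, where $k(y)$ is the least $k$ with $U\cap V_k\not\subseteq y$.
Note that $k(y)\le i=k(x_O)$.
Choose $\hat y\in Y\cap O$ with $k(\hat y)$ largest, and $\tau_O$ with $\tau_O\hat y=x_O$.
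Then $\tau_O$ fixes $\hat y\cap L$ pointwise.
For $y\in Y\cap O$ we have $U\cap V_{k(y)-1}\subseteq y\cap\hat y\cap L$, and hence $k(\tau_Oy)\ge k(y)$.
For the orbit of $x$ we have $U=x+\spn{e_j}$ and $\piv U=\piv x\cup\{j\}$, so our assumption gives $k(\hat y)<i=k(\tau_O\hat y)$.
This $p$-shift therefore decreases $\sigma(Y)$.
Iterating, we obtain:

\begin{lem}\label{pivots}
Let $m\le n$.
Finitely many $p$-shifts, all with $p\in V_m$, turn $Y$ into a family whose collection of pivot sets is closed under replacing an element $i\le m$ by a non-element $j<i$. \qed
\end{lem}

Recall that a family $\mathcal S$ of subsets of $\{1,\dots,m\}$ with this closure property is called \emph{shifted}.
We shall need a form of Frankl's lattice path lemma (cf.~\cite{Fr}), and we include the proof.

\begin{lem}\label{walk}
Let $\mathcal S$ be shifted, and let $R\subseteq\{1,\dots,m\}$ satisfy $|R\cap S|\ge r$ for all $S\in\mathcal S$.
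Then for each $S\in\mathcal S$ there is an $i$ $(0\le i\le m)$ with $|R_{\le i}|+|S_{\le i}|\ge i+r$.
\end{lem}

\begin{proof}
Take a counterexample $S$ with least sum.
The function $\psi(i)=|R_{\le i}|+|S_{\le i}|-i$ starts at $0$, rises at the elements of $R\cap S$, falls at the elements outside $R\cup S$, and is otherwise constant.
As it has at least $r$ rises and stays below $r$, some fall $j$ is followed by a rise $i$, with no rise or fall in between.
Replacing $i$ by $j$ in $S$ changes $\psi(j),\dots,\psi(i-1)$ to $\psi(j-1)$ and leaves the other values alone.
This gives a counterexample with smaller sum.
\end{proof}

\section{The Hilton--Milner theorem for twisted Grassmann graphs}

From now on $n=2d+1$, $H=V_{2d}$ and $e=e_{2d+1}$.
The vertex set of $\tilde J_q(2d+1,d)$ is $X=X_1\cup X_2$, where
\[
X_1=\{x\not\subseteq H:\dim x=d+1\},\qquad X_2=\{x\subseteq H:\dim x=d-1\},
\]
and adjacency means $\delta(x,y)=2$.
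The path-length distance is $\delta/2$.\footnote{One can always step from $x$ towards $y$. If $x\in X_1$ and $y\in X_2$, pass to a hyperplane of $x\cap H$ containing $x\cap y$. If $x,y\in X_i$, add to a hyperplane of $x$ containing $x\cap y$ a vector of $y\setminus x$, chosen outside $H$ when $i=1$.}
Fix $t$ with $0<t<d$ and put
\[
s=d-t.
\]
A set $Y\subseteq X$ has width at most $s$ precisely when two members meet in dimension at least $t+1$, $t$ or $t-1$, according as two, one or none of them lie in $X_1$.
\emph{Below, $Y$ is always a nonempty set of width at most $s$.}
We write $Y_i=Y\cap X_i$ and call $Y$ \emph{mixed} if $Y_1,Y_2\ne\emptyset$.

For any subspace $c$, the set $B(c)=\{x\in X:\delta(x,c)\le s\}$ has width at most $s$.
The \emph{stars} and the \emph{tops} are, respectively, the sets
\begin{align*}
B(u)&=\{x\in X_2:u\subseteq x\} &&(u\subseteq H,\ \dim u=t-1),\\
B(W)&=\{x\in X_1:x\subseteq W\} &&(W\not\subseteq H,\ \dim W=d+s+1).
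\end{align*}
A mixed set lies in no star and no top.

We omit the subscript $q$ from Gaussian coefficients and write $[m]=\gauss m1$.
We freely use $\gauss{m-1}k\le q^{-k}\gauss mk$ and $q^{k(m-k)}\le\gauss mk<4q^{k(m-k)}$.
\emph{Until \S\ref{sec:end} we assume $s\ge2$.}
Put
\begin{gather*}
K=\gauss{d+s}{s},\qquad M=\gauss{d+s-1}{s-1},\qquad M'=\gauss{d+s-1}{s-2},\qquad N=q^{s-1}M,\\
\alpha=[t+2]N+M',\qquad \beta=q^sK-q^{s(s+2)}\gauss{d-1}{s}+1 .
\end{gather*}
Then
\begin{equation}\label{basic}
\begin{gathered}
K=\Bigl(q^d+\frac{[d]}{[s]}\Bigr)M,\qquad \gauss{d+s}{s-1}=N+M',\\
M'<q^{-d-1}N,\qquad \gauss{d+s-2}{s-2}\le q^{-d}M .
\end{gathered}
\end{equation}

\subsection{Comparison with the Grassmann graphs}

A family of $k$-subspaces is \emph{$r$-intersecting} if any two members meet in dimension at least $r$, and is then \emph{nontrivial} if no $r$-subspace lies in all the members.
We rely on the following two results.

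\begin{thm}[Frankl and Wilson \cite{FW}]\label{FW}
For $m\ge2k$, an $r$-intersecting family of $k$-subspaces of $\mathbb F_q^m$ has at most $\gauss{m-r}{k-r}$ members.
\end{thm}

\begin{thm}[{Liu, Lv, Wang and Wen \cite[Theorem 1.2]{LLWW}}]\label{LLWW}
Let $r\ge1$, $k\ge r+2$ and $m\ge 2k+1$, and let $\mathcal F$ be a largest nontrivial $r$-intersecting family of $k$-subspaces of $\mathbb F_q^m$.
If $k\ge2r+2$, then
\[
\mathcal F=\{x:u\subseteq x,\ \dim x\cap z\ge r+1\}\cup\{x:x\subseteq z\}
\]
for an $r$-subspace $u$ of a $(k+1)$-subspace $z$.
If $k\le 2r+1$, then
\[
\mathcal F=\mathcal A(c):=\{x:\dim x\cap c\ge r+1\}
\]
for an $(r+2)$-subspace $c$, except that for $(k,r)=(3,1)$, when the two kinds have equal size, $\mathcal F$ may also be of the first kind.
\end{thm}

Let $\gamma$ be the size of $\mathcal F$ for $(m,k,r)=(2d+1,d,t)$.
For these parameters $|\mathcal A(c)|=\alpha$, so $\gamma=\alpha$ when $s\le t+1$.
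Moreover, $\mathcal A(c)$ determines $c$: a $(t+1)$-subspace lies in $c$ if and only if every $d$-subspace containing it is in $\mathcal A(c)$.

The \emph{trace} of $Y$ is $F=\{x\cap H:x\in Y_1\}$.
It is a $t$-intersecting family of $d$-subspaces of $H$, so $|F|\le K$ by Theorem \ref{FW}.
Each $A\in F$ lies in $q^d$ vertices of $X_1$, namely the subspaces $A+\spn{e+h}$ with $h\in H$.

\begin{lem}\label{down}
Suppose that $Y$ lies in no star and that $F$ is $(t+1)$-intersecting (possibly empty).
Then $|Y|\le\gamma$.
If $s\le t$, then equality holds if and only if $Y=B(v)$ for a $(t+1)$-subspace $v$ of $H$.
\end{lem}

\begin{proof}
Let $\mathcal F$ consist of the subspaces $y+\spn e$ $(y\in Y_2)$ and the hyperplanes of $A+\spn e$ missing $e$ $(A\in F)$.
This is a $t$-intersecting family of $d$-subspaces, of size $|Y_2|+q^d|F|\ge|Y|$.
It is nontrivial, because the hyperplanes coming from a single $A$ have zero intersection, while for $F=\emptyset$ we use that $Y$ lies in no star.
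Hence $|Y|\le\gamma$.

If $s\le t$ and equality holds, then $\mathcal F=\mathcal A(c)$.
As $\mathcal F$ is invariant under $T_e$, so is $c$; thus $c=v+\spn e$ with $v\subseteq H$.
It follows that $\dim y\cap v\ge t$ for $y\in Y_2$ and $v\subseteq A$ for $A\in F$, i.e., $Y\subseteq B(v)$.
Finally, the construction applied to $B(v)$ yields $\mathcal A(v+\spn e)$ and shows that $|B(v)|=\alpha$.
\end{proof}

Next, let $Z$ be the set of $(d+1)$-subspaces of $H$ that contain a member of $F$ and meet every member of $F$ in dimension at least $t+1$.
For each $A\in F$ choose $h_A\in H$ with $A+\spn{e+h_A}\in Y_1$.
If $\dim A\cap A'=t$, then $A+\spn{e+h}$ and $A'+\spn{e+h'}$ meet in dimension $t+1$ if and only if $h-h'\in A+A'$.
Therefore
\begin{equation}\label{fibre}
A+\spn{e+h}\in Y_1,\quad A'\in F,\quad \dim A\cap A'=t\quad\Longrightarrow\quad h-h_A\in A+A'.
\end{equation}
In particular, if $A+\spn{e+h}\in Y_1$ and $h-h_A\notin A$, then $z=A+\spn{h-h_A}$ belongs to $Z$.
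A pair $(A,z)$ arises in this way from at most $q-1$ vertices, and $z$ has $[d+1]$ hyperplanes.
Observe also that $Y_1\cup Z$ is $(t+1)$-intersecting.
Thus:

\begin{lem}\label{up}
We have $|Y_1|\le|F|+(q^{d+1}-1)|Z|$.
If $Y_1$ lies in no top, then the annihilators of the members of $Y_1\cup Z$ form a nontrivial $t$-intersecting family of $d$-subspaces of $V^*$, so that $|Y_1|+|Z|\le\gamma$. \qed
\end{lem}

When $Y_1$ does lie in a top, we use the following count.

\begin{lem}\label{one}
Let $B(W)$ be a top and $y\in X_2$.
At most $\beta-1$ vertices $x\in B(W)$ satisfy $\dim x\cap y\ge t$, with equality if and only if $y\subseteq W$.
Moreover, with $\theta=q^{1-d}[s]/(q+1)$,
\[
q(1-\theta)[s+1]N\le\beta-1\le q[s+1]N .
\]
\end{lem}

\begin{proof}
Each $d$-subspace $A$ of $W_0=W\cap H$ lies in $q^s$ vertices of $B(W)$.
Suppose $y\subseteq W_0$.
Then $\dim A\cap y\ge t$ if and only if the annihilators of $A$ and $y$ in $W_0^*$, of dimensions $s$ and $s+1$, meet in dimension $r\ge1$.
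There are $K-q^{s(s+1)}\gauss{d-1}s$ such $A$, as required.
The indicator of $r\ge1$ lies between $[r]-q\gauss r2$ and $[r]$.
Summing over $A$, we see that this number lies between $[s+1]M-q\gauss{s+1}2\gauss{d+s-2}{s-2}$ and $[s+1]M$, and \eqref{basic} gives the estimates.

If $y\not\subseteq W_0$, then $y\cap W_0$ is properly contained in a $(d-1)$-subspace $y'$ of $W_0$.
Some $A$ meets $y'$ exactly in a $t$-subspace not contained in $y$, so the count for $y$ is strictly smaller than that for $y'$.
\end{proof}

\subsection{Standard sets}

Call a mixed set $Y$ \emph{optimal} if it has maximum size among the mixed sets of width at most $s$.
An optimal set is maximal under inclusion.
Call a mixed set \emph{standard} if $\{\piv A:A\in F\}$ and $\{\piv y:y\in Y_2\}$ are shifted and $A+\spn e\in Y$ for all $A\in F$.

Every mixed set can be made standard without changing $|Y_1|$ or $|Y_2|$.
First apply Lemma \ref{pivots} with $m=2d$, noting that $T_p$ preserves $X_1$ and $X_2$ for $p\in H$.
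Then replace each $A+\spn{e+h}\in Y_1$ by $A+\spn{e+h-h_A}$.
This last step changes neither $F$ nor $Y_2$, and it keeps the width at most $s$ by \eqref{fibre}.

Put $V_i^+=V_i+\spn e$ $(0\le i\le 2d)$.
A standard set contains $V_{d-1}$ and $V_d^+$.
We call $V_i$ and $V_i^+$ the \emph{centres at position $i$}.
A centre $c$ is a \emph{witness} for $x,x'\in X$ if $\delta(x,c)+\delta(x',c)\le2s$.
Since $\delta(x,V_i)=\delta(x\cap H,V_i)+1$ for $x\in X_1$ and $\delta(x,V_i^+)=\delta(x,V_i)+1$ for $x\in X_2$, comparing dimensions gives
\begin{equation}\label{dist}
\delta(x,V_i)\ge|d-1-i|,\qquad\delta(x,V_i^+)\ge|d-i|\qquad(x\in X).
\end{equation}
So witnesses occur only at the positions $t-1,\dots,d+s$.

\begin{lem}\label{witness}
Any two (possibly equal) vertices of a standard set have a witness.
\end{lem}

\begin{proof}
If one of them is in $X_2$, then Lemma \ref{walk}, with $r=t-1$ or $r=t$, provides a witness $V_i$.
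Now let $x=A+\spn{e+h}$ and $x'=A'+\spn{e+h'}$, and put $\psi(i)=\dim A\cap V_i+\dim A'\cap V_i-i$.
If $\psi(i)\ge t+1$ for some $i$, then $V_i$ is a witness.
Otherwise $\max\psi=t$ by Lemma \ref{walk}; let $i$ be the largest index with $\psi(i)=t$.

We claim that $h\in A+V_i$.
We may assume $h\notin A$.
Taking $h_A=0$, we see that $z=A+\spn h\in Z$.
By Lemma \ref{walk} with $R=\piv z$, there is a $k$ with $\dim z\cap V_k+\dim A'\cap V_k\ge k+t+1$.
This forces $\psi(k)=t$ and $z\cap V_k\not\subseteq A$.
Hence $k\le i$ and $h\in A+V_k$, proving the claim.
Thus $\dim x\cap V_i^+=\dim A\cap V_i+1$.
The same holds for $x'$, and so $V_i^+$ is a witness.
\end{proof}

\begin{lem}\label{intop}
If $Y$ is standard and optimal and $Y_1$ lies in a top, then every $y\in Y_2$ contains $V_t$.
\end{lem}

\begin{proof}
If not, then by shiftedness $S=\{1,\dots,d\}\setminus\{t\}$ is the pivot set of a member of $Y_2$.
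For $A\in F$, Lemma \ref{walk} gives an $i$ with $\dim A\cap V_i+|S_{\le i}|\ge i+t$.
Necessarily $i\ge t$, and then $\dim A\cap V_d\ge t+1$, whether $i\le d$ or $i>d$.
As $V_d\in F$, maximality puts every $x\in X_1$ containing $V_d$ into $Y$.
These vertices span $V$, so they lie in no top.
\end{proof}

\subsection{The case $d\ge 2t+1$}

Here $s\ge t+1$.
We begin with two estimates.
The first is
\begin{equation}\label{gamma}
\gamma\le[s+1]N+2M'.
\end{equation}
This is clear for $s=t+1$, when $\gamma=\alpha$.
For $s\ge t+2$ we count the $s$-subspaces of $V/u$ meeting $z/u$ (notation of Theorem \ref{LLWW}) by their least pivot, and find
\[
\gamma=\sum_{i=0}^sq^{si}\gauss{d+s-i}{s-1}+q^{s+1}[t].
\]
The term $i=0$ equals $N+M'$, each later term of the sum is at most $q^iN$, and $q^{s+1}[t]<[d+2]\le M'$ because $s\ge3$.
This proves \eqref{gamma}.

The second estimate is
\begin{equation}\label{gap}
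\gamma+\eta<\beta-1,\qquad\text{where }\eta=\bigl(1+\theta[s+1]+q^2[t-1]\bigr)N+M'.
\end{equation}
By \eqref{gamma}, Lemma \ref{one} and $3M'<N/2$, it suffices to check that
\[
\bigl(q-1-q^{1-d}[s]\bigr)[s+1]\ge q^2[t-1]+\tfrac32 .
\]
For $(q,t)=(2,1)$ this reads $2-2^{-s}\ge\frac32$.
In all other cases $q^{1-d}[s]<q^{1-t}/(q-1)\le\frac12$, so the left side exceeds $\frac12[s+1]>[s]\ge q^2[t-1]+3$.

Now let $Y$ be standard and optimal.
By Lemma \ref{one}, $|Y|\ge\beta>\gamma$, so $F$ is not $(t+1)$-intersecting by Lemma \ref{down}.
We show that $|Y_2|\le\eta$.

Some member of $F$ does not contain $V_{t+1}$, so by shiftedness $\{1,\dots,d+1\}\setminus\{t+1\}$ is the pivot set of a member of $F$.
By Lemma \ref{walk}, each $y\in Y_2$ then satisfies $V_t\subseteq y$ or $\dim y\cap V_{d+1}\ge t+1$.
If $y$ contains $V_{t-1}$ but not $V_t$, then $y/V_{t-1}$ contains one of the $q^2\gauss{s+1}2$ two-dimensional subspaces of $V_{d+1}/V_{t-1}$ not containing $V_t/V_{t-1}$.
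Hence the number of $y\in Y_2$ containing $V_{t-1}$ is at most
\[
\gauss{d+s}{s-1}+q^2\gauss{s+1}{2}M'\le N+M'+\theta[s+1]N .
\]
Every other $y\in Y_2$ has $y\cap V_i=V_{i-1}$ for some $i$ with $1\le i\le t-1$.
Let $y,y'$ be two such vertices with the same $i$.
Lemma \ref{walk} gives a $k$ with $\dim y\cap V_k+\dim y'\cap V_k\ge k+t-1$.
Then $k\ge t-1\ge i$, so $y+V_i$ and $y'+V_i$ meet within $V_k$ in dimension at least $t+1$.
Thus the $(d-i)$-subspaces $(y+V_i)/V_i$ of $H/V_i$ are $(t+1-i)$-intersecting.
By Theorem \ref{FW} there are at most $M$ of them, and each comes from at most $q^{d-i}$ vertices $y$.
As $\sum_{i=1}^{t-1}q^{d-i}M=q^2[t-1]N$, we get $|Y_2|\le\eta$.

By \eqref{gap}, $|Y_1|>\gamma$, so $Y_1$ lies in a top $B(W)$ by Lemma \ref{up}.
Lemma \ref{intop} now yields $|Y_2|\le N+M'<2N$.
Suppose $|Y_2|\ge2$.
By shiftedness $Y_2$ contains two hyperplanes $y_1,y_2$ of $V_d$, and $V_d\subseteq W$.
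There are $q^{s-1}\gauss{d-2}{t-1}$ subspaces of dimension $t$ in $y_1$ but not in $y_2$.
Each of them equals $A\cap V_d$ for $q^{s^2}$ subspaces $A\subseteq W\cap H$ of dimension $d$, and no such $A$ is in $F$.
So, of the $\beta-1$ vertices that Lemma \ref{one} counts for $y_1$, at least
\[
q^{s^2+2s-1}\gauss{d-2}{t-1}\ge q^{s+1}q^{(s-1)(d+1)}>2N
\]
are missing from $Y$.
This contradicts $|Y|\ge\beta$, and therefore $|Y_2|=1$.

It follows that \emph{every} optimal set, standard or not, has $|Y_2|=1$ and $|Y_1|\ge\beta-1>\gamma$.
By Lemmas \ref{up} and \ref{one} we conclude:

\begin{lem}\label{caseI}
If $d\ge2t+1$, then the optimal sets have size $\beta$, and they are the sets $\{y\}\cup\{x\in B(W):\dim x\cap y\ge t\}$, where $B(W)$ is a top, $y\in X_2$ and $y\subseteq W$. \qed
\end{lem}

\subsection{The case $t+2\le d\le 2t$}

Here $2\le s\le t$, so $\gamma=\alpha$ and $d\ge2s\ge s+2$.
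From $\alpha=(q^{s-1}+q^s+\dots+q^d)M+M'$ we get
\begin{equation}\label{alpha}
\alpha>(q^d+q^{s+1}+1)M,\qquad\alpha\ge\beta+N,\qquad\alpha>K+q^sM .
\end{equation}
The second inequality uses Lemma \ref{one}.
For the third, \eqref{basic} gives $\alpha-K>([d]-[d]/[s]-[s-1])M$, and $[d]-[d]/[s]\ge q[d]/(q+1)>q^{s+1}$.

\begin{lem}\label{balls}
Let $c\not\subseteq H$ and $\dim c=t+2j+1$, where $0\le j\le s-1$.
Then $|B(c)|\le\alpha$, with equality if and only if $s=2$ and $j=1$.
\end{lem}

\begin{proof}
For $j=0$ we have $|B(c)|=K+N+M'<\alpha$ by \eqref{alpha}.
For $1\le j\le s-1$, fix a $(t+2j)$-subspace $c_0$ of $H$.
Among the subspaces meeting $c_0$ in dimension at least $t+j$, let $a_j$ count the $d$-subspaces of $V$, let $f_j$ count the $d$-subspaces of $H$, and let $g_j$ count the $(d-1)$-subspaces of $H$.
Then $a_j=f_j+q^{d+1}g_j$, and duality in $H$ gives $f_j=f_{s-j}$.
The family counted by $a_j$ is $t$-intersecting and invariant under the stabilizer of $c_0$ in $GL(V)$.
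This group fixes no subspace other than $0$, $c_0$ and $V$.
So the family is nontrivial, and it has the form $\mathcal A(\cdot)$ only for $j=1$.
By Theorem \ref{LLWW}, $a_j\le\alpha$, with equality exactly when $j=1$.

By duality in $V$, there are $a_{s-j}$ subspaces of dimension $d+1$ meeting $c$ in dimension at least $t+j+1$.
By duality in $H$, exactly $g_{s-j}$ of them lie in $H$.
Also $|B(c)\cap X_2|=g_j$.
Hence
\[
|B(c)|=a_{s-j}-g_{s-j}+g_j=(1-q^{-d-1})a_{s-j}+q^{-d-1}a_j ,
\]
and the result follows.
\end{proof}

The next lemma contains the exchange argument.

\begin{lem}\label{exchange}
Let $Y$ be standard and optimal, and suppose $F$ is not $(t+1)$-intersecting.
Then $s=2$ and $Y=B(V_d^+)$.
\end{lem}

\begin{proof}
By Lemma \ref{down}, $|Y|\ge\alpha$.
Choose a minimal interval $\{a,\dots,b\}\subseteq\{t-1,\dots,d+s\}$ such that any two (possibly equal) vertices of $Y$ have a witness at a position in it.

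Put $c_i=V_i$ if $i-t$ is odd and $c_i=V_i^+$ if $i-t$ is even.
Then $\delta(x,c_i)\equiv s\pmod2$ for all $x\in X$, and the other centre at position $i$ is at $\delta$-distance $1$ from $c_j$ whenever $|j-i|\le1$.
So, for a centre $c$ at position $i$,
\begin{equation}\label{parity}
\begin{aligned}
\delta(x,c)\le s&\ \Longrightarrow\ x\in B(c_i),\\
\delta(x,c)<s&\ \Longrightarrow\ x\in B(c_j)\text{ whenever }|j-i|\le1 .
\end{aligned}
\end{equation}
In particular, $I(x)=\{i:a\le i\le b,\ x\in B(c_i)\}$ is nonempty for each $x\in Y$.
Note that $B(c_{t-1})$ is a star and $B(c_{d+s})$ is a top.

If $a=b$, then $Y\subseteq B(c_a)$, and $t\le a<d+s$ as $Y$ is mixed.
Moreover $a-t$ is even, for otherwise $\delta(A,V_a)\le s-1$ for all $A\in F$, and $F$ would be $(t+1)$-intersecting.
Lemma \ref{balls} then gives the conclusion.

We assume $a<b$ and derive a contradiction.
There cannot be $x,x'\in Y$ with $I(x)=\{a\}$ and $I(x')=\{b\}$: applied to their witness, \eqref{parity} shows that $I(x)$ and $I(x')$ meet or that one of them has at least two elements.
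Hence at least one of the sets
\[
J=\{a,\dots,b-1\},\qquad J=\{a+1,\dots,b\}
\]
meets $I(x)$ for every $x\in Y$.
Fix such a $J$.

Partition $X_1$ and $X_2$ into classes according to the distances to the centres at positions in $J$.
Call $x\in Y$ \emph{critical} if, for some $x'\in Y$, the pair $x,x'$ has no witness at a position in $J$.
Call a class critical if it contains a critical vertex; then all its members in $Y$ are critical.
Critical classes exist by the minimality of the interval, and each of them lies in $B(c_i)$ for some $i\in J$.
For $i\in J$, let $Y^i$ consist of the noncritical vertices of $Y$ together with all the members of the critical classes contained in $B(c_i)$.
Any two vertices of $Y^i$ have a witness at a position in $J$, so $Y^i$ has width at most $s$.

We shall find numbers $\pi_i\ge0$ $(i\in J)$ with $\sum\pi_i<1$ such that every critical class $\Omega$ satisfies
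\begin{equation}\label{weights}
\Omega\subseteq B(c_i)\quad\text{and}\quad|Y\cap\Omega|\le\pi_i|\Omega|\qquad\text{for some }i\in J.
\end{equation}
Given these, choose $\pi_i'>\pi_i$ with sum $1$.
Then $\sum\pi_i'|Y^i|>|Y|$, so some $Y^i$ is larger than $Y$ and hence is not mixed.
Now $Y^i\supseteq Y\cap B(c_i)$, and $B(c_i)$ contains $V_d^+$ unless $i=t-1$, and contains $V_{d-1}$ unless $i=d+s$.
Thus one of the following holds:
\begin{itemize}
\item[(A)] $t-1\in J$ and every vertex of $Y_1$ is critical;
\item[(B)] $d+s\in J$ and every vertex of $Y_2$ is critical.
\end{itemize}

\smallskip\noindent
\emph{Case 1: $J=\{a,\dots,b-1\}$.}
Let $x$ be critical, with partner $x'$.
They have a witness $c$ at position $b$, whereas the centre $c^-$ of the same kind at position $b-1$ is not a witness.
Passing from $c^-$ to $c$ changes each distance by $\pm1$, so both must drop.
Hence $c\subseteq x+c^-$, and
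\[
V_b\subseteq R(x):=(x+V_{b-1}^+)\cap H .
\]
By \eqref{dist} for $x'$, we have $\delta(x,V_b^+)\le2s+d-b$ for either kind of $c$.
Therefore $\dim R(x)=\dim(x+V_b^+)-1\le d+s$.
The group of linear automorphisms preserving $H$ and fixing $V_{b-1}^+$ pointwise preserves each class, and it is transitive on the $b$-subspaces between $V_{b-1}$ and $H$.
Averaging over this group, we find for every critical class $\Omega$ that
\[
\frac{|Y\cap\Omega|}{|\Omega|}\le\rho:=\frac{[l+1]}{[l+1+t]}<q^{-t},\qquad\text{where }l=d+s-b .
\]
Take all $\pi_i=\rho$, and note that $|J|\le2s+1-l$.
If $l\ge1$, then $\sum\pi_i<2t/2^t\le1$.
If $l=0$, then $\sum\pi_i\le(2t+1)/[t+1]<1$.

As $d+s\notin J$, (A) holds.
Taking $x=A+\spn e$ we get $V_b\subseteq A+V_{b-1}$, i.e., $b\in\piv A$, for all $A\in F$.
By shiftedness every $A\in F$ contains $V_b$.
Since $F$ is not $(t+1)$-intersecting, $b\le t$.
But then $J=\{t-1\}$ and $Y$ lies in a star, a contradiction.

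\smallskip\noindent
\emph{Case 2: $J=\{a+1,\dots,b\}$.}
Let $x$ be critical.
As before, its distance drops on passing from position $a+1$ to the witness at position $a$.
For either kind of centre this implies
\begin{equation}\label{left}
x\cap V_{a+1}\subseteq V_a .
\end{equation}
By \eqref{dist} for its partner, $\delta(x,V_a)\le2s-d+1+a$.
So $\mu=\dim x\cap V_{a+1}$, which is constant on the class $\Omega$ of $x$, is at least $t$ if $x\in X_1$ and at least $t-1$ if $x\in X_2$.
Let $GL(V_{a+1})$ act on $V$, fixing the remaining basis vectors.
It preserves each class, so \eqref{left} gives $|Y\cap\Omega|/|\Omega|\le[a+1-\mu]/[a+1]$.
With $k=a+1-t\ge0$, this ratio is at most
\[
\rho_1=\frac{[k]}{[k+t]}<q^{-t}\quad\text{if }\mu\ge t,\qquad
\rho_2=\frac{[k+1]}{[k+t]}<q^{1-t}\quad\text{if }\mu=t-1 .
\]

If $|J|=1$, the single weight $\rho_2$ will do.
Suppose $|J|\ge2$.
A vertex of $X_2$ is closer to $V_i$ than to $V_i^+$.
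So by \eqref{parity} a critical class with $\mu=t-1$ lies in $B(c_i)$ for some $i\in J$ with $i-t$ odd.
If $k\ge1$, then $i\ne t+1$, because the vertices of $B(V_{t+1})$ meet $V_{t+1}\subseteq V_{a+1}$ in dimension at least $t$.
Put $\pi_i=\rho_2$ for the indices $i\in J$ with $i-t$ odd, excluding $t+1$ when $k\ge1$, and put $\pi_i=\rho_1$ for the rest.
Then \eqref{weights} holds.
Since $J\subseteq\{t+k,\dots,t+2s\}$ and $2\le s\le t$, we have
\begin{align*}
\textstyle\sum\pi_i&\le s/[t]<1&&(k=0),\\
\textstyle\sum\pi_i&\le\bigl((s-1)(q+1)+s+1\bigr)/[t+1]<1&&(k=1),\\
\textstyle\sum\pi_i&\le(s-1)\rho_2+s\rho_1<(3t-2)/2^t\le1&&(k\ge2).
\end{align*}
The middle line uses $[t+1]\ge3+(t-1)(q+2)$.

As $t-1\notin J$, (B) holds.
By \eqref{left} and shiftedness, every $y\in Y_2$ lies in $V_a$; in particular $a\ge d-1$.
All $(d-1)$-subspaces of $V_a$ have the same distances to the centres at positions $a,\dots,b$.
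By maximality, $Y_2$ is therefore the set of all of them.
Also $a\le d+s-2$, since otherwise $J=\{d+s\}$ and $Y$ lies in a top.

Suppose $a=d+s-2$, so that $Y\subseteq B(V_{d+s-1})\cup B(V_{d+s}^+)$.
The first of these sets has $q^dM$ vertices in $X_1$.
For any other $x\in Y_1$, the subspace $A=x\cap H$ lies in $V_{d+s}$ but not in $V_{d+s-1}$.
It meets every $(d-1)$-subspace of $V_a$ in dimension at least $t$, so $\dim A\cap V_a=d-1$.
There are at most $q^s|Y_2|$ such $A$, each in $q^s$ vertices of $B(V_{d+s}^+)$.
Thus
\[
|Y|\le q^dM+(q^{2s}+1)\gauss{d+s-2}{s-1}\le(q^d+q^{s+1}+1)M<\alpha,
\]
a contradiction.

Finally, suppose $a\le d+s-3$.
If $Y_1$ lies in a top, then Lemma \ref{intop} forces $a=d-1$ and $|Y_2|=1$, so $|Y|\le\beta<\alpha$ by Lemma \ref{one}.
If not, then Lemma \ref{up} gives $|Y_1|+|Z|\le\alpha\le|Y|$.
Hence $|Z|\le|Y_2|$, and by the same lemma
\[
|Y|\le|F|+q^{d+1}|Y_2|\le K+q^{d+1}\gauss{d+s-3}{s-2}\le K+qM<\alpha .
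\]
Either way we have a contradiction.
\end{proof}

Let $Y$ now be any optimal set, and let $Y^*$ be a standard set obtained from it.
By Lemmas \ref{down}, \ref{balls} and \ref{exchange}, we have $|Y|=\alpha$, and either $Y^*=B(v)$ for a $(t+1)$-subspace $v$ of $H$, or $s=2$ and $Y^*=B(V_d^+)$.
It remains to recover $Y$ from $Y^*$.

Suppose first that $Y^*=B(v)$.
By Theorem \ref{LLWW} with $(m,k,r)=(2d,d-1,t-1)$, the number $|Y_2|=|Y_2^*|$ is the maximum size of a nontrivial $(t-1)$-intersecting family of $(d-1)$-subspaces of $H$.
For $A\in F$, adding all the hyperplanes of $A$ to $Y_2$ produces such a family, so they already belong to $Y_2$.
Every $A'\in F$ meets each of them in dimension at least $t$, whence $\dim A\cap A'\ge t+1$.
Thus Lemma \ref{down} applies to $Y$ itself.

Suppose next that $s=2$ and $Y^*=B(V_d^+)$.
Here $t=d-2$ and $\alpha=1+q[d][d+1]$.
We prove two assertions about an arbitrary optimal set $Y$.

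\smallskip
(a) \emph{If $Y_2$ is the set of hyperplanes of a $d$-subspace $A_0$, then $Y=B(c)$ with $c\in X_1$.}

Every $A\in F$ satisfies $\dim A\cap A_0\ge d-1$.
So $F$ lies in the closed neighbourhood of $A_0$ in $J_q(2d,d)$, which has $1+q[d]^2$ members.
By \eqref{alpha}, $|Y_1|=\alpha-[d]>\beta$, so $Y_1$ lies in no top by Lemma \ref{one}.
Lemma \ref{up} gives $|Z|\le[d]$ and
\[
\alpha\le|F|+(q^{d+1}-1)|Z|+[d]\le1+q[d]^2+q^{d+1}[d]=\alpha .
\]
Hence $F$ is the whole closed neighbourhood, and $|Y_1|+|Z|=\alpha$.
By Lemma \ref{up} and Theorem \ref{LLWW}, $Y_1\cup Z$ consists of the $(d+1)$-subspaces meeting some $(d+1)$-subspace $c$ in dimension at least $d$.
We have $c\not\subseteq H$, as otherwise $|F|\le[d+1]$.
Then $F$ lies in the closed neighbourhood of $c\cap H$, which forces $c\cap H=A_0$.
Thus $Y=B(c)$.

\smallskip
(b) \emph{If $p\in H$ and some $p$-shift $Y'$ of $Y$ equals $B(c)$ with $c\in X_1$, then $Y_2$ is the set of hyperplanes of a $d$-subspace.}

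The set $Y_2'$ consists of the hyperplanes of $A_0=c\cap H$.
If $p\in A_0$, then $Y_2'$ is $T_p$-invariant, and $Y_2=Y_2'$.
So let $p\notin A_0$.
Take distinct $y_1,y_2\in Y_2$, with images $y_1',y_2'$.
Let $y_3'$ be a third hyperplane of $A_0$ through the $t$-subspace $D=y_1'\cap y_2'$.
Choose $x'\in Y_1'$ with $x'\cap(A_0+\spn p)=y_3'$; for instance, add to $y_3'$ a vector of $c\setminus H$ and a vector of $H\setminus(A_0+\spn p)$.
Write $x'=\tau x$ with $x\in Y_1$ and $\tau\in T_p$.
For $i=1,2$ we have
\[
x\cap y_i\subseteq x\cap(y_i'+\spn p)=\tau^{-1}\bigl(x'\cap(y_i'+\spn p)\bigr)=\tau^{-1}D .
\]
As $\dim x\cap y_i\ge t$, both $y_1$ and $y_2$ contain the $(d-2)$-subspace $\tau^{-1}D$.
So $Y_2$ is a clique of size $[d]$ in $J_q(2d,d-1)$.
Its members have zero intersection, since the subspaces $y+\spn p$ $(y\in Y_2)$ meet only in $\spn p$ and $p\notin y$.
Hence they are the hyperplanes of a $d$-subspace.

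\smallskip
The last step in the construction of $Y^*$ leaves $Y_2$ unchanged, so (a) applies to the set preceding that step.
Going backwards through the shifts by (b) and (a) in turn, we arrive at:

\begin{lem}\label{caseII}
If $t+2\le d\le2t$, then the optimal sets have size $\alpha$.
They are the sets $B(v)$ with $v\subseteq H$ and $\dim v=t+1$ and, when $d=t+2$, also the sets $B(c)$ with $c\in X_1$. \qed
\end{lem}

\subsection{The theorem}\label{sec:end}

Suppose that $s\ge2$ and that $Y$ is not mixed and lies in no star or top.
Then $|Y|\le\gamma$, by Lemma \ref{down} if $Y\subseteq X_2$ and by Lemma \ref{up} if $Y\subseteq X_1$.
For $d\ge2t+1$ this gives $|Y|<\beta$ by \eqref{gap}.
For $d\le2t$ we have $|Y|<\alpha$.
Indeed, equality in Lemma \ref{down} occurs only for mixed sets, while $|Y_1|=\alpha$ in Lemma \ref{up} would give $Z=\emptyset$ and $|Y|\le|F|\le K<\alpha$.

The case $s=1$ concerns cliques and is known (see \cite[\S 3]{FKT}); we give the short argument for completeness.
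For $\dim v=d$, the set $B(v)$ has size $[d+1]$ if $v\subseteq H$ and $[d+1]+1$ otherwise.
The members of a clique in a Grassmann graph have a common hyperplane or lie in a common subspace of dimension one more.
So a non-mixed $Y$ lies in a star, a top or some $B(v)$.
If $Y$ is mixed, then each member of $Y_1$ contains each member of $Y_2$.
Hence $Y\subseteq B(y+y')$ if $Y_2$ has distinct members $y,y'$.
If $Y_2=\{y\}$, then either $Y$ lies in some $B(v)$, or the $2$-subspaces $x/y$ $(x\in Y_1)$ lie in a common $3$-space.
In the latter case $|Y_1|\le[3]-1$, as none of them lies in $H/y$, and so $|Y|\le[d+1]$.

Combining these remarks with Lemmas \ref{caseI} and \ref{caseII}, we obtain our main result.

\begin{thm}\label{main}
Let $q$ be a prime power, $0<t<d$ and $s=d-t$.
Let $Y$ be a subset of $\tilde J_q(2d+1,d)$ of width at most $d-t$ which is contained in no star and no top.
\begin{enumerate}
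\item[(i)] If $d\ge2t+1$, then
\[
|Y|\le q^s\gauss{d+s}{s}-q^{s(s+2)}\gauss{d-1}{s}+1 .
\]
Equality holds if and only if $Y=\{y\}\cup\{x\in X_1:x\subseteq W,\ \dim x\cap y\ge t\}$, where $y\in X_2$, $y\subseteq W\not\subseteq H$ and $\dim W=2d+1-t$.
\item[(ii)] If $t+2\le d\le2t$, then
\[
|Y|\le q^{s-1}\gauss{t+2}{1}\gauss{d+s-1}{s-1}+\gauss{d+s-1}{s-2}.
\]
Equality holds if and only if $Y=\{x\in X_1:v\subseteq x\}\cup\{x\in X_2:\dim x\cap v\ge t\}$ for a $(t+1)$-subspace $v$ of $H$, or $d=t+2$ and $Y$ consists of a vertex of $X_1$ and all its neighbours.
\item[(iii)] If $d=t+1$, then $|Y|\le\gauss{d+1}{1}+1$.
Equality holds if and only if $Y=\{v\cap H\}\cup\{x\in X_1:v\subseteq x\}$ for a $d$-subspace $v\not\subseteq H$. \qed
\end{enumerate}
\end{thm}

A top has $q^s\gauss{d+s}s$ vertices.
This exceeds the bound of Theorem \ref{main} in each case (for (ii), $\alpha<[d+1]M<qK$), and it is less than the size $\gauss{d+s+1}{s}$ of a star.
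Consequently, every $t$-intersecting family with more than $q^{d-t}\gauss{2d-t}{d-t}$ vertices lies in a star, and the only families of exactly this size that lie in no star are the tops.
In particular, Theorem \ref{main} contains the Erd\H{o}s--Ko--Rado theorem of \cite{Ta}.

\end{document}
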